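\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Sym}{\mathbb S}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Connectivity in bridge-addable classes\\ of unlabelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in every bridge-addable class and for every $n$, at least one seventh of the unlabelled graphs on $n$ vertices are connected. This settles a conjecture of McDiarmid. We also show that the proportion of graphs with $k$ components is $O(1/t_k)$, uniformly in the class and in $n$, where $t_k$ is the number of unlabelled trees on $k$ vertices. This order is best possible. Finally, among decomposable bridge-addable classes containing the single vertex, forests alone minimize the upper limit of the proportion of connected graphs. The proofs use the centre of the tree of bridges and the dissymmetry theorem, and they hold whatever the stabilizers of the graphs may be.
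\end{abstract}

\section{Introduction}

A class $\A$ of finite simple graphs is \emph{bridge-addable} when
\begin{itemize}
\item[1.] it is closed under isomorphism,
\item[2.] if $G\in\A$ and the vertices $u,v$ lie in different components of $G$, then $G+uv\in\A$.
\end{itemize}
It is \emph{decomposable} when a graph belongs to it exactly if all its components do. Forests, planar graphs, triangle-free graphs and $K_p$-minor-free graphs ($p\geq3$) have both properties. The graphs embeddable in a fixed surface form a bridge-addable class. We write $a_n$ for the number of unlabelled graphs of $\A$ on $n$ vertices, $a_{n,k}$ for the number of those with $k$ components, and $c_n=a_{n,1}$.

The labelled situation is well understood. McDiarmid, Steger and Welsh~\cite{MSW} showed that a uniform labelled graph from a bridge-addable class is connected with probability at least $1/e$. Chapuy and Perarnau~\cite{CP} obtained the sharp asymptotic bound $e^{-1/2}$, which is attained by forests. Both proofs compare the number of ways to add a bridge with the number of ways to delete one. For unlabelled graphs these numbers become numbers of orbits, and the comparison breaks down, because one new edge can destroy a large automorphism group.

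McDiarmid~\cite{M} conjectured that there is nevertheless an absolute constant $\delta>0$ such that $c_n\geq\delta a_n$ for every bridge-addable class and every $n$. As far as we know, no general bound independent of $n$ was available. Precise results on unlabelled graphs come from the asymptotic enumeration of particular classes; see~\cite{BFKV} for outerplanar graphs and~\cite{St} for cubic planar graphs.

We prove the conjecture in the form
\begin{equation}\label{main1}
c_n\geq \tfrac17\,a_n
\end{equation}
(Theorem~\ref{seventh}). We then show that
\begin{equation}\label{main2}
a_{n,k}\leq K\,\frac{c_n}{t_k},
\end{equation}
where $K$ is an absolute constant and $t_k$ is the number of unlabelled trees on $k$ vertices (Theorem~\ref{tail}). For a decomposable bridge-addable class containing the single vertex, we obtain
\begin{equation}\label{main3}
\limsup_{n\to\infty}\frac{c_n}{a_n}\geq\tau=0.5228\ldots,
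\end{equation}
with equality only for the class of forests (Theorem~\ref{forests}).

Labelle, Lamathe and Leroux~\cite{LLL} classify plane and planar $2$-trees by their stabilizers after reducing them to pointed species with the dissymmetry theorem. That reduction respects stabilizers because the centre of a tree can be found from the tree alone. We apply a similar principle to the tree formed by the bridges of a graph. Every tree has, besides its centre, at most six canonical pointings at non-empty sets of edges, and these are enough to record any disconnected graph inside a connected one. For~(\ref{main3}) we use the dissymmetry theorem as an inequality, an idea which appears for labelled trees in~\cite{CP}.

Our notation for species is that of~\cite{BLL}. Every species is a sum of molecular species $X^n/\Gamma$, where $\Gamma\leq\Sym_n$ is the stabilizer of a structure. We denote by $a_n^\Gamma$, $a_{n,k}^\Gamma$ and $c_n^\Gamma$ the numbers of $\Gamma$-orbits of the corresponding graphs of $\A$ on $[n]=\{1,\ldots,n\}$. They count the unlabelled structures of the Cartesian product $\A\times(X^n/\Gamma)$. The case $\Gamma=\Sym_n$ gives unlabelled graphs, and the trivial group gives labelled graphs. We prove (\ref{main1}) and (\ref{main2}) for every $\Gamma$.

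The basic example is the class of forests. The series of unlabelled trees and of unlabelled forests begin with
\begin{align}
t(x)&=x+x^2+x^3+2x^4+3x^5+6x^6+11x^7+23x^8+\cdots,\label{tser}\\
f(x)&=1+x+2x^2+3x^3+6x^4+10x^5+20x^6+37x^7+76x^8+\cdots.\label{fser}
\end{align}
We denote their coefficients by $t_n$ and $f_n$, and we let $r(x)=\sum r_nx^n$ be the series of unlabelled rooted trees. The following facts are classical.

\begin{prop}[Otter \cite{O}; Palmer and Schwenk \cite{PS}]\label{otter}
We have
\begin{gather}
r(x)=x\exp\sum_{i\geq1}\frac{r(x^i)}{i},\qquad
f(x)=\exp\sum_{j\geq1}\frac{t(x^j)}{j},\label{rf}\\
t(x)=r(x)-\tfrac12r(x)^2+\tfrac12r(x^2).\label{ott}
\end{gather}
The three series have radius of convergence $\rho=0.3383\ldots$, and $r(\rho)=1$. Moreover $t_k$ is asymptotic to a positive constant times $k^{-5/2}\rho^{-k}$, and $t_n/f_n$ tends to $\tau=1/f(\rho)=0.5228\ldots$
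\end{prop}

The \emph{pieces} of a graph $G$ are the components that remain when all its bridges are deleted. The \emph{bridge forest} $B(G)$ has the pieces as nodes and the bridges as edges. It is a tree when $G$ is connected, and the dissymmetry theorem for trees~\cite{BLL} applies to it.

\begin{theo}[Dissymmetry theorem]\label{diss}
Every species $\C$ of connected graphs satisfies
\begin{equation}\label{disseq}
\C^{\circ}+\C^{-}=\C+\C^{\to},
\end{equation}
where the exponents $\circ$, $-$ and $\to$ denote pointing at a piece, at a bridge and at a directed bridge.
\end{theo}

\begin{proof}
The centre of $B(G)$ is the node or edge in the middle of all its longest paths. Pointing at the centre gives the term $\C$. Send any other node to the edge that leaves it towards the centre, and any other edge to itself, directed away from the centre. Each directed edge is obtained once, and the correspondence commutes with isomorphisms.
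\end{proof}

Section~2 introduces the canonical pointings of a tree. Section~3 turns them into rules for joining the components of a graph. Section~4 combines these rules to prove (\ref{main1}) and (\ref{main2}). Section~5 treats decomposable classes by generating series and ends with some examples.

\section{The auxiliary pointings of a tree}

Let $T$ be a tree, with distance $d(\cdot,\cdot)$. The \emph{branches} at a node $u$ are the components of $T-u$. A branch is rooted at its node adjacent to $u$, and its \emph{depth} is the largest distance from $u$ to one of its nodes. A node is \emph{central} if its eccentricity is minimal. This minimum is $\lceil D/2\rceil$ in a tree of diameter $D$. A rooted tree is \emph{centred} if its root is central.

We use two elementary facts.
\begin{itemize}
\item[(F1)] Let $c$ be central and let $y'$ lie in a branch at $c$. Then some node $y$ outside this branch, possibly $c$ itself, satisfies $d(c,y)\geq d(c,y')-1$. Otherwise the root of the branch would have smaller eccentricity than $c$.
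\item[(F2)] Let $u$ be an interior node of a longest path with ends $z$ and $z'$. The branches at $u$ containing $z$ and $z'$ have depths $d(u,z)$ and $d(u,z')$, and no other branch is deeper than the smaller of these two numbers.
\end{itemize}

We call a node $u$ of degree at least $2$ a \emph{junction} if it has a branch $P$ such that
\begin{itemize}
\item[(J1)] $P$ has maximal depth, and has fewer nodes than every other branch of the same depth,
\item[(J2)] $u$ is an end of a longest path of the subtree $P+u$,
\item[(J3)] all the other branches at $u$ are centred.
\end{itemize}
By (J1), the branch $P$ is determined by $u$, and we call it \emph{principal}. Unless $u$ is the centre of $T$, it is the branch reached by the directed edge attached to $u$ in the proof of Theorem~\ref{diss}. Condition (J2) says that the diameter of $P+u$ equals the depth of $P$.

\begin{prop}\label{junctions}
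A junction is an interior node of every longest path. A tree has at most six junctions.
\end{prop}

\begin{proof}
Let $u$ be a junction. Let $D$ be the depth of its principal branch $P$, and let $h$ be the largest depth of another branch, so that $1\leq h\leq D$. There is a path of length $D+h$. A path which does not have $u$ as an interior node lies in $Q+u$ for a single branch $Q$. Its length is at most $D$ if $Q=P$, and at most $2h-1$ otherwise. It is therefore not a longest path. This proves the first assertion.

Now fix a longest path, with ends $z$ and $z'$. Say that a junction \emph{faces} an end if this end lies in one of its non-principal branches. Each junction faces at least one end, so it suffices to show that at most three junctions face $z'$.

Among these junctions, let $u$ be the farthest from $z'$, and let $c$ be the next node on the way from $u$ to $z'$. We have $d(u,z')\leq d(u,z)$, since otherwise (F2) would make the branch containing $z'$ principal. Let $u'$ be a junction facing $z'$ and distinct from $u$ and $c$. It lies strictly between $c$ and $z'$, so $d(u',z')<d(u',z)$. By (F2), its principal branch $P'$ contains $z$ and has depth $d(u',z)$.

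The branch $Q$ at $u$ containing $z'$ is centred, with root $c$. Apply (F1) in $Q$ with $y'=z'$. We get a node $y\in Q$ such that the path from $c$ to $y$ does not start towards $z'$, and $d(c,y)\geq d(c,z')-1$. Both $y$ and $z$ belong to $P'$. Condition (J2) at $u'$ now gives
\[
d(u',z)\geq d(z,y)=d(z,c)+d(c,y)\geq d(z,z')-1 .
\]
Hence $u'$ is the neighbour of $z'$. The only junctions that can face $z'$ are thus $u$, $c$ and this neighbour.
\end{proof}

Trees of small diameter need a few more pointings. A set of edges of $T$ is \emph{special} if it is empty or is one of the following:
\begin{itemize}
\item[(a)] the set of edges joining a junction to its non-principal branches;
\item[(b)] when $T$ has diameter at most $4$, the set of all edges at a central node $u$;
\item[(c)] when $T$ has diameter at most $4$ and a central node $u$ is adjacent to exactly one leaf, the set of all edges at $u$ except the one leading to this leaf;
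\item[(d)] when $T$ is the path on three nodes, a single edge.
\end{itemize}
Isomorphisms of trees send special sets to special sets.

\begin{theo}\label{special}
A tree has at most six non-empty special sets. Every non-empty forest can be extended to a tree on the same nodes in such a way that the added edges form a special set.
\end{theo}

\begin{proof}
For diameter at least $5$, the first assertion is Proposition~\ref{junctions}. A tree of diameter $4$, $3$ or $2$ has at most $3$, $2$ or $1$ junctions, by the same proposition, and it has $1$, $2$ or $1$ central nodes. The number of non-empty special sets is then at most $3+2$, $2+4$ or $1+2+2$ respectively. Trees of diameter at most $1$ have at most one edge.

For the second assertion, we may suppose that the forest has at least two components. Let $D$ be the largest diameter of a component.

\smallskip
\emph{Case 1: either $D\geq3$, or $D=2$ and no component is a single edge.} Among the components of diameter $D$, choose one, $T_1$, with the fewest nodes. Let $u$ be an end of a longest path of $T_1$. Join $u$ to a central node of each other component, and put $P=T_1-u$. Conditions (J2) and (J3) hold by construction.

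The branch $P$ has depth $D$. Another component, of diameter $D'\leq D$, gives a branch of depth $1+\lceil D'/2\rceil$. Under our hypothesis this is less than $D$, except when $D'=D\in\{2,3\}$, where it equals $D$. In this last situation the branch has at least $|T_1|>|P|$ nodes. So (J1) holds, and the added edges form a set of type (a).

\smallskip
In the two remaining cases all components have diameter at most $2$. Either one of them is a single edge, or all of them are single nodes.

\smallskip
\emph{Case 2: no component is a single node.} Take a component which is an edge $up$, and join $u$ to a central node of each other component. Then $u$ has eccentricity $2$ and the tree has diameter $3$ or $4$, so $u$ is central. The only leaf adjacent to $u$ is $p$. The added edges form a set of type (c).

\smallskip
\emph{Case 3: some component is a single node $u$.} Join $u$ to a central node of each other component. The eccentricity of $u$ is at most $2$. The node $u$ is central, which gives type (b), unless it has degree $1$ and eccentricity $2$. In this last situation the forest consists of $u$ and one edge, which gives type (d).
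\end{proof}

\section{Joining rules}

A \emph{completion} of a graph $G$ with $k$ components is a connected graph $H$ obtained by adding $k-1$ edges to $G$. These edges are bridges of $H$, and the two graphs have the same pieces. A bridge-addable class contains all the completions of its graphs. A set of bridges of a connected graph $H$ is called \emph{special} if it is special in the tree $B(H)$.

\begin{prop}\label{join}
A connected graph has at most six non-empty special sets, and isomorphisms preserve special sets. Every non-empty graph $G$ has a completion $H$ in which $E(H)\setminus E(G)$ is special.
\end{prop}

\begin{proof}
Apply Theorem~\ref{special} to bridge forests. Each edge added between two nodes of $B(G)$ is realized by an edge between arbitrary vertices of the two corresponding pieces.
\end{proof}

The completion itself is not canonical, and it may have fewer or more automorphisms than $G$. We shall only need the short list of candidates for $E(H)\setminus E(G)$ to be canonical.

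The next rule remembers an order on the components. An ordered partition $(L_1,\ldots,L_g)$ of the vertices of a connected graph $H$ is a \emph{chain} if
\begin{itemize}
\item[$\circ$] each induced subgraph $H[L_i]$ is connected,
\item[$\circ$] for each $i\geq2$, exactly one edge joins $L_i$ to $L_1\cup\cdots\cup L_{i-1}$, and this edge alone is a special set of $H[L_1\cup\cdots\cup L_i]$.
\end{itemize}

\begin{prop}\label{chains}
A connected graph has at most $12^{g-1}$ chains of length $g$. For any graph, the vertex sets of its components, taken in any order, form a chain of one of its completions.
\end{prop}

\begin{proof}
For $g\geq2$, the set $L_g$ is one of the two sides of one of at most six bridges, and $(L_1,\ldots,L_{g-1})$ is a chain of $H-L_g$. The bound follows by induction. For the second assertion, attach the components one at a time, applying Proposition~\ref{join} to a graph with two components at each step.
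\end{proof}

The last rule concerns components with equal numbers of vertices.

\begin{prop}\label{equal}
There is an absolute constant $b>0$ with the following property. Put
\begin{equation}\label{w}
w(1,m)=t_m,\qquad w(s,m)=\lceil b\,5^m\rceil\quad(s\geq2).
\end{equation}
If $G$ has $m$ components, each with $s$ vertices, then $G$ has at least $w(s,m)$ pairwise non-isomorphic completions. Moreover, $G$ is recovered from any completion by deleting the bridges whose two sides have numbers of vertices divisible by $s$.
\end{prop}

\begin{proof}
Each side of an added edge is a union of components of $G$. Each side of a bridge of $G$ consists of whole components together with a non-empty proper part of one component. This proves the last assertion.

The lower bound is clear for $s=1$, so let $s\geq2$ and $m\geq2$. Choose distinct vertices $p_i,q_i$ in each component $G_i$. A \emph{pattern} is a tree on $[m]$, rooted at $1$, in which the root has one child and each of the other $m-2$ edges is coloured $p$ or $q$. By Cayley's formula there are $(2m-2)^{m-2}$ patterns. They form at least $(2m-2)^{m-2}/(m-1)!$ isomorphism classes.

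Given a pattern, join $p_j$ to $p_i$ or to $q_i$ whenever $j$ is a child of $i$, according to the colour of the edge. For the edge at the root, use $p_1$. The isomorphism type of this completion, with $G_1$ distinguished, determines the isomorphism class of the pattern. Indeed, the components and the added edges can be recognized. Also, an edge from $i\neq1$ to a child has colour $p$ exactly when it meets $G_i$ at the same vertex as the edge from $i$ to its parent.

There are $m$ ways to distinguish a component, so $G$ has at least $(2m-2)^{m-2}/m!$ non-isomorphic completions. By Stirling's formula this number is of order $m^{-5/2}(2e)^m$. Since $2e>5$, a small enough $b\leq1/5$ works for all $m\geq1$.
\end{proof}

\section{Components of bridge-addable graphs}

Throughout this section, $\A$ is bridge-addable, $n\geq1$, and $\Gamma$ is any subgroup of $\Sym_n$.

\subsection{Connected graphs}

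\begin{theo}\label{seventh}
We have $a_n^\Gamma\leq7\,c_n^\Gamma$. In particular, a uniformly random unlabelled graph of $\A$ on $n$ vertices is connected with probability at least $1/7$.
\end{theo}

\begin{proof}
Choose a representative $H_0$ in each orbit of connected graphs of $\A$ on $[n]$. Let $G$ be any graph of $\A$ on $[n]$. By Proposition~\ref{join}, we have $G=H-S$, where $H\in\A$ is connected and $S$ is special in $H$. Some $\gamma\in\Gamma$ sends $H$ to a representative $H_0$. Then $\gamma G=H_0-\gamma S$, and $\gamma S$ is special in $H_0$.

Every orbit therefore contains a graph $H_0-S_0$ with $S_0$ special in $H_0$. Counting the empty set, there are at most seven choices of $S_0$ for each $H_0$.
\end{proof}

\subsection{Graphs with $k$ components}

\begin{theo}\label{tail}
There is an absolute constant $K$ such that $a_{n,k}^\Gamma\leq K\,c_n^\Gamma/t_k$ for all $k\geq1$.
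\end{theo}

\begin{proof}
A \emph{code} consists of
\begin{itemize}
\item[$\circ$] a connected graph $H\in\A$ on $[n]$,
\item[$\circ$] a chain $(L_1,\ldots,L_g)$ of $H$, for some $g\geq1$,
\item[$\circ$] positive integers $m_1,\ldots,m_g$ with sum $k$, such that the numbers $s_i=|L_i|/m_i$ are pairwise distinct integers.
\end{itemize}
The group $\Gamma$ acts on codes and preserves the weight
\begin{equation}\label{weight}
\frac1{g!}\prod_{i=1}^g\frac1{w(s_i,m_i)} .
\end{equation}
To \emph{decode} is to delete the edges between different sets $L_i$ and, in each $H[L_i]$, the bridges whose sides have numbers of vertices divisible by $s_i$. Decoding commutes with the action of $\Gamma$.

Let $G\in\A$ be a graph on $[n]$ with $k$ components. List the distinct sizes $s_1,\ldots,s_g$ of its components in any of the $g!$ orders. Let $L_i$ be the set of vertices of the $m_i$ components of size $s_i$. Complete each $G[L_i]$ in one of the $w(s_i,m_i)$ non-isomorphic ways given by Proposition~\ref{equal}. Then join the $g$ resulting graphs by Proposition~\ref{chains}.

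This produces $g!\prod_iw(s_i,m_i)$ codes, of total weight $1$, all of which decode to $G$. They lie in distinct orbits, because the orbit of a code determines the sequence $(s_i)$ and the isomorphism types of the graphs $H[L_i]$. Codes coming from different orbits of graphs $G$ also lie in distinct orbits. Hence $a_{n,k}^\Gamma$ is at most the total weight of the orbits of codes.

We now bound this weight. Put $t_0=1$. Since $1/\rho<3$, Proposition~\ref{otter} gives a constant $K_0$ such that $t_k\leq K_0\,3^{k-m}t_m$ whenever $0\leq m\leq k$. At most one of the $s_i$ equals $1$, so (\ref{w}) yields
\[
t_k\prod_{i=1}^g\frac1{w(s_i,m_i)}\leq K_0\prod_{i\,:\,s_i\geq2}\frac1b\Big(\frac35\Big)^{m_i}.
\]
Fix $H$ and the chain, and sum over the $m_i$. For each index $i$, the case $s_i=1$ occurs only for $m_i=|L_i|$ and contributes a factor $1$. The other values of $m_i$ contribute at most $3/(2b)$ in total. Each orbit of codes contains a code whose graph is one of $c_n^\Gamma$ fixed representatives. By Proposition~\ref{chains},
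\[
t_k\,a_{n,k}^\Gamma\leq c_n^\Gamma\,K_0\sum_{g\geq1}\frac{12^{g-1}}{g!}\Big(1+\frac3{2b}\Big)^g ,
\]
and the series converges.
\end{proof}

\begin{cor}
Consider the probability that a uniformly random unlabelled graph of $\A$ on $n$ vertices has at least $k$ components. Its supremum over all bridge-addable classes $\A$ and all $n$ is $\Theta(k^{5/2}\rho^k)$.
\end{cor}

\begin{proof}
The probability is at most $K\sum_{j\geq k}1/t_j=O(k^{5/2}\rho^k)$. For forests on $n=k$ vertices it equals $1/f_k$, which is at least $1/(7t_k)$.
\end{proof}

\begin{rem}
Let $F$ be any species. Summing over its molecular expansion shows that Theorems~\ref{seventh} and~\ref{tail} hold for the unlabelled structures of $\A\times F$, with the same constants. They apply, for instance, to graphs with coloured vertices or with a cyclic order on the vertices.
\end{rem}

\section{Enumeration formulas}

\subsection{Decomposable classes}

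In this subsection $\A$ is decomposable, bridge-addable, and contains the single vertex. It then contains all forests. The series $A(x)=\sum_{n\geq0} a_nx^n$ and $C(x)=\sum_{n\geq1} c_nx^n$ satisfy
\begin{equation}\label{euler}
A(x)=\exp\sum_{j\geq1}\frac{C(x^j)}{j}.
\end{equation}
By Theorem~\ref{seventh} they have the same radius of convergence $R$, and $R\leq\rho$. We assume that $R>0$ in the next three propositions. Let $Y(x)$ be the series of unlabelled connected graphs of $\A$ rooted at a vertex.

\begin{prop}\label{rooted}
For $0<x<R$ and all $j\geq1$, we have $Y(x^j)\leq r(\rho^j)$.
\end{prop}

\begin{proof}
Write $Y_j=Y(x^j)$, $R_j=r(\rho^j)$ and $\theta=x/\rho<1$.

We begin with $j=1$, using Joyal's description of doubly rooted trees~\cite{J}. Take a non-empty sequence of rooted connected graphs of $\A$, join their roots by a path, and mark the first and the last root. The sequence can be recovered, since the path between the marked vertices is unique. Hence $\sum_{m\geq1}Y_1^m\leq\sum_nn^2c_nx^n<\infty$, and so $Y_1<1=R_1$.

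Next, joining a new root to the roots of a multiset of rooted graphs is an injective construction which stays in $\A$. Therefore
\begin{equation}\label{Weq}
Y(z)=z\exp\sum_{i\geq1}\frac{Y(z^i)}i+W(z),
\end{equation}
where $W$ has non-negative coefficients and no term of degree less than $2$. We claim that
\begin{equation}\label{Wbound}
W(x)\leq1-\theta^2 .
\end{equation}
Put $\sigma(z)=\sum_{i\geq2}r(z^i)/i$ and $\alpha=xe^{1+\sigma(x)}$. By (\ref{rf}) we have $\rho e^{1+\sigma(\rho)}=1$, so $\alpha=\theta e^{\sigma(x)-\sigma(\rho)}\leq1$. For $0<z\leq\rho$,
\[
z\sigma'(z)=\sum_{n\geq1}r_nz^n\,\frac{nz^n}{1-z^n}\leq r(z)\,\frac z{1-z}<1 .
\]
It follows that $\sigma(\rho)-\sigma(x)\leq\log(1/\theta)$, that is, $\alpha\geq\theta^2$. The coefficients of $Y$ are at least those of $r$, so (\ref{Weq}) gives $W(x)\leq Y_1-\alpha e^{Y_1-1}$. The function $y-\alpha e^{y-1}$ increases for $y\leq1$. Thus $W(x)\leq1-\alpha$, which proves (\ref{Wbound}).

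For $j\geq2$ we use descending induction. For all large $j$ we have $Y_j\leq x^{j-1}Y_1\leq\rho^j\leq R_j$, because $x<\rho$. Now let $j\geq2$, and suppose that $Y_{ij}\leq R_{ij}$ for all $i\geq2$. By (\ref{Wbound}),
\[
W(x^j)\leq x^{2(j-1)}W(x)\leq\rho^j(1-\theta^2).
\]
By (\ref{rf}), we also have $R_je^{-R_j}=\rho^j\exp\sum_{i\geq2}R_{ij}/i\geq\rho^j$. Equation (\ref{Weq}) at $z=x^j$ therefore gives
\[
Y_je^{-Y_j}\leq x^j\exp\sum_{i\geq2}\frac{Y_{ij}}i+W(x^j)
\leq(\theta^j+1-\theta^2)\,R_je^{-R_j}\leq R_je^{-R_j}.
\]
Both $Y_j$ and $R_j$ lie in $[0,1]$, where $ye^{-y}$ is strictly increasing. Hence $Y_j\leq R_j$.
\end{proof}

\begin{prop}\label{value}
We have $A(R)\leq f(\rho)$. The inequality is strict unless $\A$ is the class of forests.
\end{prop}

\begin{proof}
Let $C^\circ$, $C^-$ and $C^\to$ be the unlabelled series of the three pointed species in Theorem~\ref{diss}, formed from the connected graphs of $\A$. Then $C=C^\circ-(C^\to-C^-)$.

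The difference $C^\to-C^-$ counts the graphs pointed at a bridge whose two ends are not exchanged by any automorphism. Joining the roots of two non-isomorphic rooted graphs gives such a structure, and the unordered pair can be recovered from it. So the coefficients of $C^\to-C^-$ are at least those of $\frac12(Y(z)^2-Y(z^2))$. Also, a graph has at least as many orbits of vertices as orbits of pieces, so the coefficients of $C^\circ$ are at most those of $Y$. We obtain, coefficient by coefficient,
\begin{equation}\label{dissineq}
C(z)\leq Y(z)-\tfrac12Y(z)^2+\tfrac12Y(z^2).
\end{equation}
The function $y-y^2/2$ increases on $[0,1]$. By Proposition~\ref{rooted} and (\ref{ott}), it follows that $C(x^j)\leq t(\rho^j)$ for $0<x<R$ and all $j\geq1$. Substituting in (\ref{euler}) and letting $x$ tend to $R$, we get $A(R)\leq f(\rho)$.

Suppose now that $\A$ contains a graph with a cycle, hence a connected one. Attach so many leaves to a vertex $v$ of this cycle that $v$ becomes the only vertex of maximal degree. The resulting graph, on $m$ vertices say, has two inequivalent vertices in the piece containing $v$. We may then subtract $z^m$ from the right-hand side of (\ref{dissineq}). This gives $A(R)\leq e^{-R^m}f(\rho)$.
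\end{proof}

The passage from $A(R)$ to the coefficients belongs to the general theory of (\ref{euler}), for which see~\cite{BBCR}. We include a proof of the inequality that we need.

\begin{prop}\label{limsup}
We have $\limsup_n c_n/a_n\geq1/A(R)$.
\end{prop}

\begin{proof}
Suppose that $c_n\leq\beta a_n$ for all $n>n_0$, where $\beta A(R)<1$. Write $A=Qe^{C}$. The series $Q(x)=\exp\sum_{j\geq2}C(x^j)/j$ converges for $0\leq x<\sqrt R$, and $\sqrt R>R$. Let $A_N$ and $C_N$ be the truncations of $A$ and $C$ at degree $N$. For $N>m\geq n_0$, put $\Delta_N=C_N-C_m$. On $[0,\sqrt R)$ we have
\begin{equation}\label{barrier}
\Delta_N\leq\beta(A_N-A_m)\leq\beta\big(Qe^{C_m+\Delta_N}-A_m\big).
\end{equation}
Choose $\varepsilon>0$ with $\beta A(R)(e^\varepsilon-1)<\varepsilon$. As $m\to\infty$, both $Q(R)e^{C_m(R)}$ and $A_m(R)$ tend to $A(R)$, which is finite. We can thus fix $m\geq n_0$ such that $C(R)-C_m(R)<\varepsilon$ and such that
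\[
\beta\big(Qe^{C_m+\varepsilon}-A_m\big)<\varepsilon
\]
holds at $x=R$. By continuity, this last inequality holds on an interval $[R,R']$ with $R<R'<\sqrt R$.

By (\ref{barrier}), the polynomial $\Delta_N$ never takes the value $\varepsilon$ on this interval. Since $\Delta_N(R)<\varepsilon$, we get $\Delta_N(R')<\varepsilon$ for every $N$. So $C(R')$ converges, a contradiction.
\end{proof}

\begin{theo}\label{forests}
Let $\A$ be a decomposable bridge-addable class containing the single vertex. Then
\[
\limsup_{n\to\infty}\frac{c_n}{a_n}\geq\tau ,
\]
with equality if and only if $\A$ is the class of forests. In particular, when the probability of connectedness has a limit, this limit is at least $\tau$.
\end{theo}

\begin{proof}
If $R>0$, combine Propositions~\ref{otter}, \ref{value} and~\ref{limsup}. If $R=0$, we use a theorem of Bell~\cite{B}: for series with non-negative integer coefficients related by (\ref{euler}), with all $a_n$ positive and radius of convergence zero, $\limsup c_n/a_n=1$.
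\end{proof}

\subsection{Some classes with few connected graphs}

By (\ref{tser}) and (\ref{fser}), only $11$ of the $37$ forests on seven vertices are connected. The best constant $\delta$ in McDiarmid's conjecture therefore satisfies
\[
\frac17\leq\delta\leq\frac{11}{37}.
\]
We have not determined its exact value.

Decomposability cannot be omitted from Theorem~\ref{forests}. For $n\geq10$, consider the graphs whose pieces are one clique $K_{n-5}$ and five single vertices. They form a bridge-addable class. The component of the clique is described by a multiset of rooted trees with at least two vertices each. Counted by their non-root vertices, these multisets have the series
\[
\exp\sum_{i\geq1}\frac1i\Big(\frac{r(x^i)}{x^i}-1\Big)=1+x+3x^2+7x^3+19x^4+47x^5+\cdots .
\]
The other components form an arbitrary forest. Multiplying by $f(x)$ and extracting the coefficient of $x^5$, we find
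\[
c_n=47,\qquad a_n=47+19+14+9+6+10=105 .
\]
The probability of connectedness is $47/105<\tau$ for every $n\geq10$. Thus, in contrast with the labelled theorem of~\cite{CP}, forests are not asymptotically extremal among all bridge-addable classes of unlabelled graphs. For decomposable classes, we do not know whether the upper limit in Theorem~\ref{forests} can be replaced by the lower limit.

\end{document}
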